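\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\def\BB{{\mathbb B}}
\def\BE{{\mathbb E}}
\def\BF{{\mathbb F}}
\def\BN{{\mathbb N}}
\def\BQ{{\mathbb Q}}
\def\BS{{\mathbb S}}
\def\BZ{{\mathbb Z}}
\def\fb{{\mathfrak b}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\Coker{\operatorname{Coker}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\Tor{\operatorname{Tor}}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

\title[Covers and choice]{Covers, purity, and the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

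\begin{abstract}
We show that the Flat Cover Conjecture is equivalent over ZF to the
Axiom of Choice. The equivalence holds separately for each countable
ring which is not von Neumann regular. Likewise, a definable class
over a well-orderable ring, unless it is closed under cokernels, is
covering precisely when the Axiom of Choice holds.

We also prove the converse of a theorem of El Bashir: if all classes
closed under direct sums and direct limits are covering, then
Vop\v{e}nka's Principle holds. Any one commutative noetherian ring
suffices for this, except for the finite products of artinian
principal ideal rings and complete discrete valuation rings. Over
these, the covers exist in ZFC.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\noindent
{\bf Covers. }
Let $\BF$ be a class of modules. A homomorphism $\psi \colon C
\rightarrow N$ with $C$ in $\BF$ is an $\BF$-precover if all
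homomorphisms from modules in $\BF$ to $N$ lift through it. It is an
$\BF$-cover if, in addition, every endomorphism $e$ of $C$ with $\psi
e = \psi$ is invertible. The class is (pre)covering if all modules
have $\BF$-(pre)covers. Precovers supply the resolutions of relative
homological algebra, and covers supply the minimal ones.

Enochs constructed torsion free covers over integral domains in
\cite{Enochs63}, and in \cite{Enochs81} he raised the problem of flat
covers over arbitrary rings. This Flat Cover Conjecture was settled by
Bican, El Bashir, and Enochs \cite{BBE}. Two general existence
theorems grew out of the solution. Holm and J{\o}rgensen \cite[thm.\
2.5]{HJ} proved in ZFC that
\begin{equation}
\tag{HJ}
\mbox{classes closed under direct sums and pure quotients are covering.}
\end{equation}
Assuming Vop\v{e}nka's Principle, El Bashir \cite[thm.\
3.3]{ElBashir} proved the stronger statement that
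\begin{equation}
\tag{EB}
\mbox{classes closed under direct sums and direct limits are covering.}
\end{equation}
All these proofs rest on set theory, and one would like to know how
much of it can be replaced by algebra. We show that each of the
theorems is equivalent to the axiom from which it was derived.

\noindent
{\bf Choice. }
Our principal result concerns two kinds of classes to which (HJ)
applies:
\begin{enumerate}
\item the direct limit closure of an additive class of finitely
presented modules over a countable ring;
\item a definable class over a well-orderable ring.
\end{enumerate}
We prove in ZF that {\em if such a class is not closed under
cokernels, then it is covering if and only if the Axiom of Choice
holds} (Theorems \ref{thm:lim} and \ref{thm:definable}). In
particular, the existence of flat covers over any single countable
ring which is not von Neumann regular is equivalent to the Axiom of
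Choice (Theorem \ref{thm:flat}).

For countable rings, the hypothesis on cokernels is the exact dividing
line. If a class of either kind is closed under cokernels, then the
strictly weaker Principle of Dependent Choices makes it covering
(Proposition \ref{pro:DC}).

\noindent
{\bf Purity. }
The second result says when the purity hypothesis of (HJ) can be
relaxed to the hypothesis of (EB). Let $R$ be commutative noetherian.
If $R$ is a finite product of artinian principal ideal rings and
complete discrete valuation rings, then (EB) holds over $R$ in ZFC.
For every other $R$, for instance $\BZ$, it is equivalent to
Vop\v{e}nka's Principle (Theorem \ref{thm:Vopenka}).

\noindent
{\bf Earlier work. }
Blass proved that the Axiom of Choice is equivalent to the injectivity
of all divisible groups \cite{Blass79}, and to the existence of bases
in all vector spaces \cite{Blass84}. We borrow two ideas from him:
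finite supports yield multiple choice \cite{Blass84}, and a choice
problem can be encoded in a torsor \cite{Blass83}; see also
\cite{Niemiro}. We know of no earlier derivation of the Axiom of
Choice from the existence of covers. The difficulty is that a cover is
given only by its universal property, so its elements come without
coordinates. We produce coordinates by means of what we call a probe.

Ben Yassine and Trlifaj \cite{BYT} derived the weak form of
Vop\v{e}nka's Principle, and Cox \cite{Cox} the full principle, from
statements that certain classes of abelian groups are generated by one
group. Those classes are closed under quotients, and so are covering
in ZFC. Like \cite{BYT}, we use the embeddings of graphs into modules
due to Prze\'zdziecki \cite{P} and to G\"obel and Prze\'zdziecki
\cite{GP}, and these do the hard work in Section \ref{sec:Vopenka}.

\noindent
{\bf Applications. }
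Example \ref{exa:classes} treats torsion free modules, modules of
bounded flat dimension, kernels of $\Tor_1$, and fp-injective modules.
We also find that in some models of ZF the flat abelian groups are
precovering but not covering (Proposition \ref{pro:precovers}).

\noindent
{\bf Notation. }
Modules are left-modules over a ring $R$ unless otherwise stated, and
classes of modules are closed under isomorphisms. We work in ZF,
including Foundation, except in Section \ref{sec:Vopenka}, where we
work in ZFC. The Axiom of Choice is abbreviated AC.

Tuples are columns, so an $m \times n$ matrix $B$ over $R$ gives a
subgroup $BN^n$ of $N^m$ for each module $N$. A homomorphism $f \colon
N \rightarrow N'$ is a pure monomorphism when
\[
f(v) \in B(N')^n \;\Longrightarrow\; v \in BN^n
\]
for all $B$ and all $v$ in $N^m$. The case $B = 0$ says that $f$ is
injective. A pure quotient is a quotient by a pure submodule.

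We write $N^{(X)}$ for the module of finitely supported functions $X
\rightarrow N$, and $\varepsilon \colon N^{(X)} \rightarrow N$ for
summation. The function with value $u$ at $x$ and value $0$ elsewhere
is $u[x]$.

\section{Probes}
\label{sec:probes}

This section gives a criterion for the existence of covers to imply
AC. Throughout the section, $\BF$ is a class closed under direct sums
and pure quotients.

For a module $M$ and an $m \times n$ matrix $B$, put
\[
Z_B(M) = \{\, f(y) \mid F \in \BF,\; f \colon F \rightarrow M,\;
y \in F^n,\; By = 0 \,\}.
\]
This is a subgroup of $M^n$ because $\BF$ is closed under direct sums.

\begin{Definition}
\label{def:probe}
A {\em probe} for $\BF$ consists of homomorphisms
\[
G \stackrel{g}{\longrightarrow} P \stackrel{\pi}{\longrightarrow} M
\]
with $G$ and $P$ in $\BF$, $G \neq 0$, and $\pi g = 0$, together with
a well-orderable set of triples $(B,v,w)$, called {\em tests}. In a
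test, $B$ is an $m \times n$ matrix for some $m$ and $n$, and $v \in
G^m$ and $w \in P^n$ satisfy $g(v) = Bw$. We require the following.
\begin{enumerate}
\item[(P1)] Each test has $\pi(w) \notin Z_B(M)$.
\item[(P2)] If $C$ is in $\BF$ and $\gamma \colon G \rightarrow C$
satisfies $\gamma(v) \notin BC^n$ for every test $(B,v,w)$, then
$\gamma$ is a pure monomorphism.
\end{enumerate}
\end{Definition}

The minimality of a cover enters through the following familiar
observation, which for torsion free covers goes back to
\cite{Enochs63}.

\begin{Lemma}
\label{lem:nopure}
The kernel of an $\BF$-cover $\psi \colon C \rightarrow N$ contains no
non-zero pure submodule of $C$.
\end{Lemma}

\begin{proof}
If $S \subseteq \Ker \psi$ is pure in $C$, then $C/S$ is in $\BF$, so
$C/S \rightarrow N$ lifts to $C$. The composite $C \rightarrow C/S
\rightarrow C$ is then an automorphism, whence $S = 0$.
\end{proof}

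\begin{Proposition}
\label{pro:criterion}
If $\BF$ is covering and has a probe, then AC holds.
\end{Proposition}

\begin{proof}
Let $\mathcal X$ be a set of non-empty sets. We shall define a
function which assigns to each $X$ in $\mathcal X$ a non-empty finite
subset of $X$. The existence of such functions is the Axiom of
Multiple Choice, which implies AC in ZF by \cite[thm.\ 9.1]{Jech}.

Fix a probe and a well-ordering of its tests. For $X$ in $\mathcal X$,
put
\begin{align*}
N_X &= \Ker(\varepsilon \colon M^{(X)} \rightarrow M), \\
E_X &= \{\, (p,y) \in P^{(X)} \oplus G \mid \varepsilon(p) = g(y) \,\}.
\end{align*}
For any $x$ in $X$ we have $E_X \cong P^{(X \setminus \{x\})} \oplus
G$, so $E_X$ is in $\BF$. Since $\pi g = 0$, the rule $(p,y) \mapsto
\pi \circ p$ defines a homomorphism $E_X \rightarrow N_X$. Take an
$\BF$-cover $\psi \colon C \rightarrow \bigoplus_X N_X$, and let
\[
\alpha \colon \bigoplus_X E_X \rightarrow C
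\]
lift the sum of these homomorphisms. No further choices will be made.
Write $\psi_X \colon C \rightarrow N_X$ for the components of $\psi$.

Now let $X$ be in $\mathcal X$. Each $x$ in $X$ gives a homomorphism
\[
\gamma_x \colon G \rightarrow C, \qquad
\gamma_x(y) = \alpha\big(g(y)[x],\,y\big),
\]
where the argument of $\alpha$ is taken in $E_X$. We have $\psi
\gamma_x = 0$ and $G \neq 0$, so $\gamma_x$ is not a pure monomorphism
by Lemma \ref{lem:nopure}. By (P2), some test $(B,v,w)$ satisfies
\begin{equation}
\label{equ:divisible}
\gamma_x(v) \in BC^n.
\end{equation}
For any test and any $x$ and $x'$ in $X$, the equation $g(v) = Bw$
gives
\begin{equation}
\label{equ:difference}
\gamma_x(v) - \gamma_{x'}(v) = B\,\alpha\big(w[x] - w[x'],\,0\big).
\end{equation}
Hence condition \eqref{equ:divisible} is independent of $x$. Let
$(B,v,w)$ be the first test which satisfies it. This test depends only
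on $X$.

For each pair $(x,c)$ in $X \times C^n$ with $\gamma_x(v) = Bc$,
consider the finitely supported function
\[
\mu_{x,c} = \pi(w)[x] - \psi_X(c) \colon X \rightarrow M^n.
\]
If $(x',c')$ is another such pair, then by \eqref{equ:difference} the
tuple
\[
d = c - c' - \alpha\big(w[x] - w[x'],\,0\big)
\]
satisfies $Bd = 0$, and we have $\psi_X(d) = \mu_{x',c'} - \mu_{x,c}$.
Each value of $\psi_X(d)$ is the image of $d$ under a homomorphism $C
\rightarrow M$, so lies in $Z_B(M)$. Thus all the $\mu_{x,c}$ induce
one and the same finitely supported function
\[
\mu_X \colon X \rightarrow M^n/Z_B(M).
\]
As $\varepsilon \psi_X = 0$, the values of $\mu_X$ add up to the coset
of $\pi(w)$, which is non-zero by (P1). So the support of $\mu_X$ is a
non-empty finite subset of $X$, as required.
\end{proof}

\begin{Example}
Let $\BF$ be the class of torsion free abelian groups. Take $G = P =
\BZ_{(2)}$, let $g$ be multiplication by $2$, let $\pi$ be the
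projection onto $\BZ/2$, and use the single test $((2),1,1)$.
Condition (P1) holds because $2y = 0$ forces $y = 0$ in a torsion free
group. If $C$ is torsion free and $\gamma(1) \notin 2C$, then $\gamma$
is injective with torsion free cokernel, so (P2) holds. Hence the
existence of flat covers of abelian groups implies AC.
\end{Example}

\section{Flat covers}
\label{sec:flat}

This section constructs probes for the flat modules over a countable
ring, and more generally for classes of direct limits of finitely
presented modules.

Let $\BS$ be a class of finitely presented modules closed under finite
direct sums. Following Lenzing's characterization \cite{Lenzing}, let
$\varinjlim \BS$ consist of the modules $F$ such that every
homomorphism from a finitely presented module to $F$ factors through a
module in $\BS$. This class is closed under direct sums, direct
limits, pure submodules, and pure quotients. If $\BS$ consists of the
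finitely generated free modules, then $\varinjlim \BS$ is the class of
flat modules by the equational criterion for flatness. The usual
proofs of these facts involve only finitely many choices.

By an {\em $\BS$-map} we mean a homomorphism between modules in $\BS$.
Morphisms of $\BS$-maps are commutative squares.

\begin{Lemma}
\label{lem:cokernel}
If $\BF = \varinjlim \BS$ is not closed under cokernels, then some
$\BS$-map has its cokernel outside $\BF$.
\end{Lemma}

\begin{proof}
Suppose that all $\BS$-maps have cokernels in $\BF$. Let $f \colon F_1
\rightarrow F_0$ be a homomorphism in $\BF$, and consider $D
\rightarrow \Coker f$ where $D = \Coker(R^m \rightarrow R^n)$. Lift
this to compatible homomorphisms $R^m \rightarrow F_1$ and $R^n
\rightarrow F_0$. Factor the first through $S_1$ in $\BS$. The pushout
of $S_1 \leftarrow R^m \rightarrow R^n$ is finitely presented, so its
homomorphism to $F_0$ factors through some $S_0$ in $\BS$. Then $D
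\rightarrow \Coker f$ factors through $\Coker(S_1 \rightarrow S_0)$,
hence through a module in $\BS$. So $\Coker f$ is in $\BF$.
\end{proof}

The next construction is modelled on that of existentially closed
structures.

\begin{Proposition}
\label{pro:lim}
If $R$ is countable and $\BF = \varinjlim \BS$ is not closed under
cokernels, then $\BF$ has a probe.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:cokernel}, there is an $\BS$-map $g_0 \colon G_0
\rightarrow P_0$ whose cokernel $Q$ is not in $\BF$. Call a
homomorphism $g'$, equipped with a morphism $g_0 \rightarrow g'$, {\em
good} if $Q \rightarrow \Coker g'$ does not factor through a module in
$\BS$. Then $g_0$ itself is good.

We build a sequence $g_0 \rightarrow g_1 \rightarrow \cdots$ of good
$\BS$-maps $g_s \colon G_s \rightarrow P_s$. A {\em task} is a triple
$(t,z,A)$ where $A$ is an $l \times k$ matrix and $z$ is in $G_t^l$.
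To treat this task at a stage $s \geq t$ means the following. If there
is a morphism from $g_s$ to a good $\BS$-map $g' \colon G' \rightarrow
P'$ which sends $z$ into $A(G')^k$, then we let $g_s \rightarrow
g_{s+1}$ be such a morphism. Otherwise we let it be the identity.

All tasks can be treated without using AC. Indeed, finitely presented
modules, their tuples, and their homomorphisms are described by finite
lists of matrices over $R$. Fix an enumeration of all finite lists of
integers and matrices in which each list occurs infinitely often. At
stage $s$, if the $s$'th list describes a task with $t \leq s$, then
treat it, using the first suitable morphism in the enumeration. If it
does not, use the identity.

Let $g \colon G \rightarrow P$ be the direct limit of the sequence,
and let $\pi \colon P \rightarrow M$ be its cokernel. The modules $G$
and $P$ are countable and belong to $\BF$. A factorization of $Q
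\rightarrow M$ through a module in $\BS$ would exist at a finite
stage, so $g$ is good. In particular $M$ is not in $\BF$, so $G \neq
0$.

As tests we take all $(B,v,w)$ with $g(v) = Bw$ and $\pi(w) \notin
Z_B(M)$. They form a countable set, and (P1) holds by definition.

To prove (P2), let $C$ be in $\BF$ and let $\gamma \colon G
\rightarrow C$ satisfy $\gamma(v) \notin BC^n$ for every test. Suppose
that $\gamma(z) \in AC^k$ for a tuple $z$ in $G^l$. We must show $z
\in AG^k$. Represent $z$ by $z_t$ in some $G_t^l$, let $s$ be a stage
at which $(t,z_t,A)$ was treated, and let $z_s$ be the image of $z_t$
in $G_s^l$.

The homomorphism $G_s \rightarrow G \rightarrow C$ factors through the
finitely presented module obtained from $G_s$ by adjoining a $k$-tuple
of generators $c$ subject to $z_s = Ac$. It therefore has a
factorization
\[
G_s \stackrel{j}{\longrightarrow} G' \longrightarrow C
\]
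with $G'$ in $\BS$ and $j(z_s) \in A(G')^k$. Form the pushout
\[
D = \Coker h, \qquad h = (-j,g_s) \colon G_s \rightarrow G' \oplus P_s.
\]
Let $\delta \colon D \rightarrow M$ be zero on $G'$ and the canonical
homomorphism on $P_s$. We claim that $\delta$ factors through a module
in $\BF$.

Choose an $n$-tuple $b$ of generators of $G' \oplus P_s$, and a matrix
$B$ of defining relations for $D$ on these generators. Then $Bb =
h(v_s)$ for a tuple $v_s$ from $G_s$. Let $v$ be the image of $v_s$ in
$G$, and let $w$ be the image of $b$ under $G' \oplus P_s \rightarrow
P_s \rightarrow P$. The two components of the equation $Bb = h(v_s)$
give
\[
\gamma(v) \in BC^n \quad \mbox{and} \quad g(v) = Bw.
\]
So $(B,v,w)$ is not a test. This means that $\pi(w) = f(y)$ for some
$f \colon F \rightarrow M$ with $F$ in $\BF$ and some $y$ in $F^n$
with $By = 0$. Sending $b$ to $y$ defines a homomorphism $D
\rightarrow F$ whose composite with $f$ is $\delta$, and the claim
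follows.

Since $D$ is finitely presented, $\delta$ even factors as $D
\rightarrow P' \rightarrow M$ with $P'$ in $\BS$. Let $g'$ be the
composite $G' \rightarrow D \rightarrow P'$. Then $j$ and $P_s
\rightarrow D \rightarrow P'$ form a morphism $g_s \rightarrow g'$.
The homomorphism $P' \rightarrow M$ vanishes on the image of $g'$, so
$Q \rightarrow M$ factors through $Q \rightarrow \Coker g'$. Since $g$
is good, so is $g'$. Hence a suitable morphism was available at stage
$s$, and $z$ is in $AG^k$.
\end{proof}

\begin{Theorem}
\label{thm:lim}
Let $R$ be countable and suppose that $\varinjlim \BS$ is not closed
under cokernels. Then $\varinjlim \BS$ is covering if and only if AC
holds.
\end{Theorem}

\begin{proof}
If AC holds, use (HJ). For the converse, combine Propositions
\ref{pro:lim} and \ref{pro:criterion}.
\end{proof}

\begin{Theorem}
\label{thm:flat}
Let $R$ be a countable ring which is not von Neumann regular. The
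following are equivalent in ZF.
\begin{enumerate}
\item Every $R$-module has a flat cover.
\item Every module over every ring has a flat cover.
\item Statement {\rm (HJ)} holds over $R$.
\item The Axiom of Choice holds.
\end{enumerate}
\end{Theorem}

\begin{proof}
Condition (4) implies (2) by \cite{BBE} and (3) by \cite{HJ}, and each
of these implies (1). Since $R$ is not von Neumann regular, some
$R/Ra$ is not flat. So the flat modules are not closed under
cokernels, and (1) implies (4) by Theorem \ref{thm:lim}.
\end{proof}

The von Neumann regular rings have to be excluded, since all their
modules are flat.

\section{Definable classes}
\label{sec:definable}

This section constructs probes for definable classes over rings of any
well-orderable size. It ends by showing that the hypothesis on
cokernels is needed.

A pp-formula is an existentially quantified finite system of
homogeneous linear equations over $R$. A class is {\em definable} if
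it is axiomatized by a set of implications $\forall x\,(\varphi(x)
\rightarrow \varphi'(x))$ between pp-formulas. Such a class is closed
under direct sums, pure submodules, and pure quotients, provably in
ZF. In ZFC, the definable classes are exactly those closed under
products, direct limits, and pure submodules; see \cite[sec.\
3.4]{Prest}.

We will build the probe in an inner model of ZFC, so the next two
lemmas may use AC. The first is standard.

\begin{Lemma}
\label{lem:extension}
Assume AC. Let $h \colon G \rightarrow D$ and $g \colon G \rightarrow
K$ be homomorphisms with $K$ pure injective. If $h(v) \in BD^n$ always
implies $g(v) \in BK^n$, then $g$ factors through $h$.
\end{Lemma}

\begin{proof}
The hypothesis makes the homomorphism from $K$ to the pushout of $g$
and $h$ a pure monomorphism. It therefore has a retraction.
\end{proof}

\begin{Lemma}
\label{lem:kernel}
Assume AC. Let $\BF$ be definable and not closed under cokernels. Then
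there is an $\BF$-cover $\pi \colon P \rightarrow M$ such that $M$ and
$K = \Ker \pi$ are pure injective, and such that the $\BF$-cover of
$K$ is non-zero.
\end{Lemma}

\begin{proof}
All $\BF$-covers exist by (HJ). Let $Q \notin \BF$ be the cokernel of
a homomorphism $F_1 \rightarrow F_0$ in $\BF$. Write $(-)^{\vee} =
\Hom_{\BZ}(-,\BQ/\BZ)$, put $M = Q^{\vee\vee}$, and let $\pi \colon P
\rightarrow M$ be an $\BF$-cover.

The dual definable class $\BF^d$ of right-modules satisfies
$\BF^{\vee} \subseteq \BF^d$ and $(\BF^d)^{\vee} \subseteq \BF$; see
\cite[sec.\ 3.4]{Prest}. By \cite[cor.\ 3.5(c)]{RadaSaorin} there is
an $\BF^d$-preenvelope $u \colon Q^{\vee} \rightarrow D$. For $F$ in
$\BF$, the map $\Hom(F,u^{\vee})$ is identified with the surjection
$\Hom(u,F^{\vee})$. So $u^{\vee}$ is an $\BF$-precover of $M$. Its
kernel $(\Coker u)^{\vee}$ is pure injective and has $K$ as a direct
summand, so $K$ is pure injective.

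Suppose that the $\BF$-cover of $K$ is zero, so that $\Hom(F_1,K) =
0$. A lifting $F_0 \rightarrow P$ of $F_0 \rightarrow M$ then vanishes
on the image of $F_1$. So the pure monomorphism $Q \rightarrow M$
factors through $P$. This makes $Q$ a pure submodule of $P$, contrary
to $Q \notin \BF$.
\end{proof}

\begin{Theorem}
\label{thm:definable}
Let $R$ be well-orderable, and let $\BF$ be a definable class which is
not closed under cokernels. Then $\BF$ is covering if and only if AC
holds.
\end{Theorem}

\begin{proof}
By (HJ) and Proposition \ref{pro:criterion}, it suffices to find a
probe.

We can assume that the underlying set of $R$ is an ordinal. Code $R$
and the axioms of $\BF$ by a set of ordinals $\Omega$, and let $W =
L[\Omega]$. This is an inner model of ZFC, and membership of $\BF$
means the same in $W$ as in the universe. We have the following {\em
transfer principle}: if a first order theory belonging to $W$ has a
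model, then it has a model in $W$. Indeed, the theory is consistent,
and the Completeness Theorem holds in $W$.

The assertion that a homomorphism between two modules in $\BF$ has a
cokernel violating a given axiom of $\BF$ is expressed by a two-sorted
first order theory. By transfer, $\BF$ is not closed under cokernels
in $W$ either.

Working in $W$, take $\pi \colon P \rightarrow M$ and $K$ from Lemma
\ref{lem:kernel}, and let $g \colon G \rightarrow K \subseteq P$ be an
$\BF$-cover of $K$. Then $G \neq 0$ and $\pi g = 0$. As tests we take
all $(B,v,w)$ with
\[
g(v) = Bw \notin BK^n.
\]
They form a set in $W$, hence a well-orderable set. We check each of
(P1) and (P2) first in $W$ and then in the universe.

(P1). Let $(B,v,w)$ be a test. Suppose that in $W$ we have $f \colon F
\rightarrow M$ with $F$ in $\BF$, and $y$ in $F^n$ with $By = 0$ and
$f(y) = \pi(w)$. Lift $f$ to $f' \colon F \rightarrow P$. Then $w -
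f'(y)$ is in $K^n$ and $g(v) = B(w - f'(y))$, a contradiction.

Next suppose that such $F$, $f$, and $y$ exist in the universe. Then
$(F,y)$ is a model of the theory consisting of the axioms of $\BF$,
the equation $By = 0$, and the sentences
\[
\neg \exists c\,(Ay = A'c)
\]
for all matrices $A$ and $A'$ with $A\pi(w) \notin A'M^k$. This theory
belongs to $W$, so it has a model $(F',y')$ in $W$. Apply Lemma
\ref{lem:extension} in $W$ to the homomorphisms $R^n \rightarrow F'$
and $R^n \rightarrow M$ given by $y'$ and $\pi(w)$. We obtain a
homomorphism $F' \rightarrow M$ sending $y'$ to $\pi(w)$, which was
just ruled out.

(P2). In $W$, let $C$ be in $\BF$ and let $\gamma \colon G \rightarrow
C$ satisfy $\gamma(v) \notin BC^n$ for every test. Put $h = (\gamma,g)
\colon G \rightarrow C \oplus P$. If $h(v) \in B(C \oplus P)^n$, then
$\gamma(v) \in BC^n$ and $g(v) = Bw$ for some $w$. So $(B,v,w)$ is not
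a test, that is, $g(v) \in BK^n$. Lemma \ref{lem:extension} now gives
$a \colon C \rightarrow K$ and $b \colon P \rightarrow K$ with
\[
g = a\gamma + bg.
\]
View $b$ as an endomorphism of $P$. Since $\pi(1-b) = \pi$ and $\pi$
is a cover, $1-b$ is an automorphism whose inverse preserves $K$. The
homomorphism $(1-b)^{-1}a \colon C \rightarrow K$ can be written as
$gr$ with $r \colon C \rightarrow G$, and then $g = gr\gamma$. Since
$g$ is a cover of $K$, the composite $r\gamma$ is an automorphism. So
$\gamma$ is a split monomorphism.

Finally, suppose that some $\gamma \colon G \rightarrow C$ in the
universe violates (P2), say $\gamma(z) \in AC^k$ with $z \notin AG^k$.
Use a constant for each element of $G$. The axioms of $\BF$, the
linearity of $\gamma$, the conditions $\gamma(v) \notin BC^n$ for all
tests, and the condition $\gamma(z) \in AC^k$ make up a first order
theory in $W$. By transfer, (P2) fails in $W$, a contradiction.
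\end{proof}

The Principle of Dependent Choices, DC, does not imply AC; see
\cite[chap.\ 8]{Jech}. So the following complements Theorems
\ref{thm:lim} and \ref{thm:definable}.

\begin{Proposition}
\label{pro:DC}
Assume DC and let $R$ be countable. A class $\BF$ closed under direct
sums, pure submodules, and cokernels is covering.
\end{Proposition}

\begin{proof}
The class $\BF$ is closed under all colimits. Given $N$, consider the
small category of homomorphisms $D \rightarrow N$ where $D$ is in
$\BF$ and has underlying set contained in $\BN$. Its colimit is a
homomorphism $C_0 \rightarrow N$ with $C_0$ in $\BF$. Every
homomorphism to $N$ from a countable module in $\BF$ has a canonical
lifting to $C_0$, and these liftings are compatible. By DC, each
module in $\BF$ is the directed union of its countable pure
submodules. So $C_0 \rightarrow N$ is a precover.

Consider the submodules $U'$ of its kernel with $C_0/U'$ in $\BF$.
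They form a directed set, because $C_0/(U'+U'')$ is a pushout. If $U$
is their union, then $C = C_0/U$ is in $\BF$ and $\psi \colon C
\rightarrow N$ is a precover. If $F$ is in $\BF$ and $f \colon F
\rightarrow C$ has $\psi f = 0$, then $\Coker f$ is in $\BF$, so $f =
0$ by the definition of $U$. Thus liftings through $\psi$ are unique,
and $\psi$ is a cover.
\end{proof}

\section{Vop\v{e}nka's Principle}
\label{sec:Vopenka}

This section determines the strength of (EB) over each commutative
noetherian ring. We work in ZFC, and statements about all classes are
read as schemes.

A graph is a set with a binary relation. Vop\v{e}nka's Principle says
that there is no proper class of graphs between which the only
homomorphisms are the identities; see \cite[chap.\ 6]{AR}.

We use the following case of the main theorem of \cite{GP}. Let $R$ be
a commutative domain and $s$ a non-zero element with $\bigcap_n s^nR =
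0$, and suppose that the $s$-adic completion $\widehat R$ has
$\Hom_R(\widehat R,R) = 0$. Then there is a functor $H$ from graphs to
$R$-modules such that $\Hom_R(HX,HY)$ is free, with basis $(Hf)$
indexed by the graph homomorphisms $f \colon X \rightarrow Y$.

The next lemma is an additive counterpart of the known connection
between Vop\v{e}nka's Principle and coreflective subcategories; cf.\
\cite[chap.\ 6]{AR}.

\begin{Lemma}
\label{lem:Dedekind}
Let $R$ be a Dedekind domain which is neither a field nor a complete
discrete valuation ring. If Vop\v{e}nka's Principle fails, then some
class of $R$-modules is closed under all colimits but is not
precovering.
\end{Lemma}

\begin{proof}
Let $s$ be a non-zero non-unit. We first check that $\Hom_R(\widehat
R,R) = 0$. The module $\widehat R$ is a finite product of completions
$\widehat{R_{\fp}}$. If $R$ is not local, pick a maximal ideal $\fq
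\neq \fp$. The image $I$ of a homomorphism $\widehat{R_{\fp}}
\rightarrow R$ has $\fq I = I$, so is zero. If $R$ is local, then a
non-zero homomorphism would give $\widehat R \cong R \oplus D$ with $D
= \fp D$. Then $D = 0$ and $R$ would be complete. So the functor $H$
exists.

Take a proper class $\mathcal G$ of graphs with only identity
homomorphisms between them. Let $N$ be the value of $H$ on the
terminal graph, a single loop. For each subset $T$ of $\mathcal G$,
the homomorphisms to the terminal graph induce
\[
f_T \colon C_T = \bigoplus_{X \in T} HX \rightarrow N.
\]
For $X$ in $\mathcal G$ we have $\Hom(HX,N) \cong R$. If $X \in T$,
then $\Hom(HX,f_T)$ is bijective, while if $X \notin T$, then
$\Hom(HX,C_T) = 0$.

Let $\BF$ consist of the modules $F$ for which there is a subset $S$
of $\mathcal G$ such that $\Hom(F,f_T)$ is bijective for all $T
\supseteq S$. Any set of modules in $\BF$ has a common $S$, so $\BF$
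is closed under colimits. It contains $HX$ for each $X$ in $\mathcal
G$.

An $\BF$-precover of $N$ would factor through some $f_T$. For $X$ in
$\mathcal G \setminus T$, a non-zero homomorphism $HX \rightarrow N$
would then factor through $C_T$, which is impossible.
\end{proof}

\begin{Lemma}
\label{lem:square}
Let $(R,\fm,k)$ be commutative local with $\fm^2 = 0$ and $\dim_k \fm
= 2$. If Vop\v{e}nka's Principle fails, then some class of $R$-modules
is closed under direct sums and direct limits but is not precovering.
\end{Lemma}

\begin{proof}
Let $x, y$ be a basis of $\fm$. Each of them acts as a map $E/\fm E
\rightarrow \fm E$ for any module $E$. Let $\BE$ be the class of
modules for which the map given by $x$ is bijective. For $E$ in $\BE$,
let $\Phi E$ be $E/\fm E$, viewed as a $k[t]$-module with $t =
x^{-1}y$. The class $\BE$ is closed under direct sums and direct
limits, and the functor $\Phi$ preserves them.

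Given a $k[t]$-module $V$, take a free $R$-module $F$ with $F/\fm F =
V$. Then $\fm F = xV \oplus yV$, and
\[
E_V = F/\{\, yv - x(tv) \mid v \in V \,\}
\]
is in $\BE$ with $\Phi E_V = V$. For $E$ in $\BE$, any $k[t]$-linear
map $V \rightarrow \Phi E$ lifts to $F \rightarrow E$. The lifting
kills each $yv - x(tv)$, so the map is induced by a homomorphism $E_V
\rightarrow E$.

Let $\BF'$ be the class of $k[t]$-modules from Lemma
\ref{lem:Dedekind}, and let $N$ have no $\BF'$-precover. The class
$\BF = \{\, E \in \BE \mid \Phi E \in \BF' \,\}$ is closed under
direct sums and direct limits. By the previous paragraph, $\Phi$ would
turn an $\BF$-precover of $E_N$ into an $\BF'$-precover of $N$.
\end{proof}

In the positive direction, the following lemma reduces (EB) to (HJ).

\begin{Lemma}
\label{lem:summand}
Suppose that every non-zero $R$-module has a non-zero pure injective
direct summand. Then every class $\BF$ closed under direct limits is
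closed under pure quotients.
\end{Lemma}

\begin{proof}
A direct summand of $F$ is a direct limit of copies of $F$ along an
idempotent, so $\BF$ is closed under direct summands. Let $S$ be pure
in $F \in \BF$. By Zorn's lemma, there is a maximal $U \subseteq S$
with $F/U$ in $\BF$. The submodule $S/U$ is pure in $F/U$. If it were
non-zero, it would have a non-zero pure injective summand $U'/U$,
which would split off from $F/U$. Then $F/U'$ would be in $\BF$,
contradicting maximality. So $U = S$.
\end{proof}

\begin{Theorem}
\label{thm:Vopenka}
Let $R$ be a commutative noetherian ring.
\begin{enumerate}
\item If $R$ is a finite product of artinian principal ideal rings and
complete discrete valuation rings, then {\rm (EB)} holds over $R$.
\item Otherwise, {\rm (EB)} holds over $R$ if and only if
Vop\v{e}nka's Principle holds. The same is true with ``precovering''
in place of ``covering''.
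\end{enumerate}
\end{Theorem}

\begin{proof}
(1). Over an artinian principal ideal ring, all modules are direct
sums of cyclic modules, and the cyclic modules are pure injective.
Over a complete discrete valuation ring $(V,\fm)$ with fraction field
$Q$, each non-zero module has a summand isomorphic to $Q$, $Q/V$, $V$,
or $V/\fm^n$ for some $n \geq 1$; see \cite{Kaplansky}. These are also
pure injective. Now use Lemma \ref{lem:summand} and (HJ).

(2). Vop\v{e}nka's Principle implies (EB) by \cite{ElBashir}. Suppose
that it fails. We need a class closed under direct sums and direct
limits which is not precovering, and it is enough to find one over a
quotient ring of $R$.

If $\fm/\fm^2$ has dimension at least $2$ for some maximal ideal
$\fm$, then Lemma \ref{lem:square} applies to a quotient of $R/\fm^2$.
If not, then $R$ is a finite product of Dedekind domains and artinian
principal ideal rings; see \cite[chap.\ IX]{LM}. As we are not in case
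(1), Lemma \ref{lem:Dedekind} applies to one of the factors.
\end{proof}

\section{Applications}
\label{sec:applications}

We return to ZF and consider some of the concrete classes of
\cite[sec.\ 4]{HJ}. The functors $\Tor$ and $\Ext$ below are computed
from resolutions by finitely generated free modules.

\begin{Example}
\label{exa:classes}
Let $R$ be well-orderable. Every module is the cokernel of a
homomorphism between free modules. So Theorem \ref{thm:definable}
applies to each definable class which contains $R$ and omits some
module. Hence each of the following statements is equivalent to AC.
\begin{enumerate}
\item The class $\Ker \Tor_1(\BB,-)$ is covering. Here $R$ is
right-coherent and $\BB$ is a class of finitely presented
right-modules, not all projective.

\item The modules of flat dimension $\leq m$ are covering. Here $R$ is
right-coherent of weak global dimension $> m$. The case $m = 0$
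extends Theorem \ref{thm:flat} to well-orderable right-coherent rings.

\item The torsion free modules of a hereditary torsion pair of finite
type are covering. Here $R$ is torsion free and the torsion class is
non-zero. The axioms are $\Hom(R/\fb,F) = 0$ for suitable finitely
generated left-ideals $\fb$. This includes the theorem of
\cite{Enochs63} for any well-orderable integral domain which is not a
field.

\item The fp-injective modules are covering. Here $R$ is
left-coherent, fp-injective over itself, and not von Neumann regular.
The ring $\BZ/4$ is an example.
\end{enumerate}
\end{Example}

Enochs \cite{Enochs81} proved in ZFC that a precovering class closed
under direct limits is covering. The next result shows that this step
fails in ZF, already for flat abelian groups.

\begin{Proposition}
\label{pro:precovers}
If ZF is consistent, then it is consistent with ZF that the flat
abelian groups are precovering but not covering.
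\end{Proposition}

\begin{proof}
By \cite{Blass79}, there are models of ZF in which AC fails but every
abelian group embeds in an injective one. In such a model, the flat
groups are not covering by Theorem \ref{thm:flat}.

Precovers are given by Banaschewski's construction \cite{Ban}. Embed
$N$ in an injective group $I$, and let
\[
T = \{\, f \in \Hom(\BQ,I) \mid f(1) \in N \,\}.
\]
This group is torsion free and maps to $N$ by evaluation at $1$. A
homomorphism $F \rightarrow N$ with $F$ torsion free extends to $h
\colon \BQ \otimes F \rightarrow I$, and $u \mapsto h(- \otimes u)$
lifts it to $T$.
\end{proof}

\begin{Remark}
We have not decided whether Theorem \ref{thm:flat} holds for each
uncountable ring separately. Nor do we know whether Theorem
\ref{thm:lim} extends to all classes over a countable ring which are
closed under direct sums and pure quotients but not under cokernels.
By Proposition \ref{pro:criterion}, it would suffice in either case to
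construct a probe.
\end{Remark}

\end{document}
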